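\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newdefinition{definition}{Definition}
\newdefinition{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\core}{core}

\title{Decidable monadic second-order theories of matroids:\\ branch-width up to counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hlin\v{e}n\'y and Seese proved that a class of matroids representable over a fixed finite field has bounded branch-width if its monadic second-order theory is decidable. This fails for general matroids, as the uniform matroids show. We prove that symmetry is the only cause of failure. In any class with a decidable theory, the matroids have tree decompositions of bounded connectivity whose nodes are symmetric: the local connectivities depend only on the numbers of branches of boundedly many colors. No representability is assumed. For highly connected matroids we obtain a dichotomy: a class either defines arbitrarily large grids, or its members consist of interchangeable pieces of bounded size.
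\end{abstract}

\maketitle

\section{Introduction}

Monadic second-order logic ($MSO$) is well behaved on graphs of bounded tree-width \cite{Cou}. Seese \cite{See} proved a converse: a class of graphs whose theory with edge set quantifiers is decidable has bounded tree-width. Courcelle and Oum \cite{CO} did the same for clique-width, using a parity predicate. Results of this kind tell us how far decomposition methods can go.

For matroids, the positive side is well developed. Hlin\v{e}n\'y \cite{Hli} treated the matroids of bounded branch-width represented over a finite field. Strozecki \cite{Str} simplified the proof, gave a grammar which also produces non-representable matroids, and asked for more general grammars. Broader frameworks are due to Kr\'al' \cite{Kra}, to Mach and Toufar \cite{MT}, and to Funk, Mayhew and Newman \cite{FMN}. On the negative side, Hlin\v{e}n\'y and Seese \cite{HS} proved that decidability implies bounded branch-width for matroids representable over a fixed finite field. Their proof uses the grid theorem of \cite{GGW}. The statement itself is false for general matroids, since uniform matroids have a decidable theory and unbounded branch-width.

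In this article we prove a Seese theorem for \emph{all} matroids. We allow a branch decomposition to have nodes of large degree, provided that the matroid does nothing more than count branches at these nodes. This defines the \emph{counting-width}. Our main result, Theorem \ref{main}, is that every class of matroids with a decidable $MSO$ theory has bounded counting-width. The symmetry that we obtain is exact, with no error term in the rank function.

We give two applications. Over a finite field, bounded counting-width implies bounded branch-width, so we recover the theorem of \cite{HS} without any grid theorem. For highly connected matroids, we characterize the classes which do not define grids and show that model-checking is polynomial on them.

The main difficulty is that independence is a predicate on sets of unbounded size. We first show that $MSO$ can compare cardinalities in a highly connected part of a matroid, by means of Tutte's linking theorem and the well-linked sets of Oum and Seymour \cite{OS}. It is classical that this ability and a linear order yield undecidability (see \cite{Bes}). We then prove that, in the absence of grids, every definable set predicate on that part is \emph{cellular}, a notion which goes back to Schmerl \cite{Sch}. For relations of fixed arity, statements of this type are due to Laskowski \cite{Las} and to Braunfeld and Laskowski \cite{BL}, and Lemma \ref{relations} is a version of their results. The passage to set predicates is new.

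Bounded counting-width is necessary for decidability but it is not sufficient. We do not classify the decidable classes of bounded branch-width, and we return to this question in the conclusion.

\section{Matroids and Counting-width}

\subsection{Connectivity}

We refer to \cite{Oxl} for matroid theory. Let $M$ be a matroid with ground set $E$ and rank function $r$. For disjoint $A,B\subseteq E$, we write
\begin{gather*}
\sqcap(A,B)=r(A)+r(B)-r(A\cup B),\qquad \lambda(A)=\sqcap(A,E\setminus A),\\
\kappa(A,B)=\min\{\lambda(Y)\mid A\subseteq Y\subseteq E\setminus B\}.
\end{gather*}
The function $\sqcap$ is monotone in both arguments. The function $\lambda$ is symmetric, submodular and at most $1$ on singletons. It follows that $\kappa(\cdot,B)$ is the rank function of a matroid on $E\setminus B$.

Tutte's linking theorem \cite[Section 8.5]{Oxl} states that $\kappa(A,B)$ is the maximum of $\sqcap_{M/Z}(A,B)$ over all $Z\subseteq E\setminus(A\cup B)$. We say that two disjoint sets $A,B$ are \emph{linked} if $\kappa(A,B)=|A|=|B|$. By Tutte's theorem, this holds if and only if there is a set $Z$, disjoint from both, such that $A\cup Z$ and $B\cup Z$ are independent and have the same closure.

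\subsection{Counting Decomposition}

Let $T$ be a tree whose leaves are the elements of $E$. Removing an inner node partitions $E$ into sets, called the \emph{branches} at this node. For a set $\mathcal U$ of branches at the same node, let
$$\eta(\mathcal U)=\sum_{P\in\mathcal U}r(P)-r\Big(\bigcup\mathcal U\Big).$$

\begin{definition}[Counting-width]\label{width}
The counting-width of $M$ is the least $k$ for which there is such a tree with the following properties at every inner node:
\begin{enumerate}
\item every branch $P$ satisfies $\lambda(P)\le k$;
\item the branches can be colored with $k$ colors so that $\eta(\mathcal U)$ depends only on the number of branches of each color in $\mathcal U$.
\end{enumerate}
\end{definition}

\begin{example}
Three branches can always receive three distinct colors. Hence a matroid of branch-width $k$ has counting-width at most $\max(k,3)$. A uniform matroid has counting-width $1$, as witnessed by a star.
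\end{example}

\subsection{Logic and Grids}

We use $MSO$ with a set predicate for independence, as in \cite{Hli,Str}, and without modular counting. The \emph{theory} of a class is the set of sentences true in all its members. The relation ``$A$ and $B$ are linked'' is definable. So is $\sqcap(A,B)=j$ for each fixed $j$, since $\sqcap(A,B)$ is the nullity of the union of a basis of $A$ and a basis of $B$.

The $n\times n$ \emph{grid} is the set $\{1,\dots,n\}^2$ with its horizontal and vertical successor relations. A class \emph{defines large grids} if there are two formulas which, for infinitely many $n$, define the $n\times n$ grid on a subset of some member of the class, with suitable set parameters. Such a class has an undecidable theory, by the usual reduction from tiling problems \cite{See,HS}.

\begin{example}
In $U_{d,n}$ a set $X$ is independent if and only if $|X|\le d$. The theory of uniform matroids thus reduces to the theory of finite sets with Presburger constraints on cardinalities, which is decidable (see \cite{KR}). Therefore nodes of large degree cannot be avoided in our main theorem.
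\end{example}

\section{Solid Sets and Petals}

\subsection{Solid Sets}

Let $K\ge3$. A set $X\subseteq E$ is \emph{$K$-solid} if $|X|\ge2$, $\lambda(X)\le K$, and $X$ has no partition into two nonempty sets of connectivity at most $K$. Then $\lambda(X)=K$, since otherwise we could split off one element.

We associate to $X$ the matroid $N$ on $X$ with rank function $\rho(A)=\kappa(A,E\setminus X)$. It has rank $K$, and it plays the role of the tangle matroid of \cite{GGRW}. A set is independent in $N$ if and only if it is linked to a subset of $E\setminus X$, so $N$ is definable from $X$.

\begin{lemma}\label{solid}
Let $X$ be $K$-solid. Every flat $F$ of $N$ satisfies $\lambda(F)=\rho(F)$. Moreover there is a set $W\subseteq E\setminus X$ of size $K$ such that:
\begin{enumerate}
\item any two disjoint subsets of $W$ of the same size are linked;
\item every independent set of $N$ is linked to a subset of $W$.
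\end{enumerate}
\end{lemma}

\begin{proof}
Take $Y$ with $F\subseteq Y\subseteq X$ and $\lambda(Y)=\rho(F)$. Then $\rho(Y)\le\rho(F)$, so $Y=F$.

Let $W$ be a basis of the matroid $\kappa(X,\cdot)$. For the first property we argue as in \cite{OS}. Let $A,B\subseteq W$ be disjoint sets of size $m$, and suppose that $A\subseteq Z\subseteq E\setminus B$ and $\lambda(Z)<m$. We have $\lambda(X\cup Z)\ge\kappa(X,B)=m$, hence $\lambda(X\cap Z)<K$ by submodularity. In the same way $\lambda(X\setminus Z)<K$. Neither set is $X$, so this contradicts solidity.

If $A\subseteq X$ and $A\subseteq Y\subseteq E\setminus W$, then $\lambda(X\cup Y)\ge\kappa(X,W)=\lambda(X)$, hence $\lambda(X\cap Y)\le\lambda(Y)$. Thus $\rho(A)=\kappa(A,W)$. If $A$ is independent in $N$, it is linked to any basis of $W$ in the matroid $\kappa(A,\cdot)$.
\end{proof}

\subsection{The Limit Matroid}\label{limit}

Let $\mathcal C$ be a class which does not define large grids. Suppose that for every $K\ge3$ we are given $M_K\in\mathcal C$ and a $K$-solid set $X_K$ of $M_K$. Until the end of Section \ref{symmetry} we work in a non-principal ultraproduct $(M,X)$ of these pairs. We use the following standard conventions and facts \cite{CK}.

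Sets, words and permutations are \emph{internal}, that is, they are ultraproducts of such objects. Set quantifiers range over internal sets, and \emph{definable} means definable in $MSO$ with parameters. By \L o\'s's theorem, internal objects obey finite combinatorics, including induction and the existence of minimal elements. Sizes and ranks may be infinite integers, as is now $K$. The word \emph{finite} keeps its usual meaning.

By \emph{saturation}, countably many internal conditions can be satisfied together if any finitely many of them can. In particular, an internal function whose values are all finite integers is bounded. Finally, no pair of formulas defines arbitrarily large finite grids in $M$.

\begin{definition}
A definable matroid on a subset of $E$ is \emph{measured} if it has an infinite independent set $I$ and there is a definable relation $Eq$ such that $Eq(A,B)$ implies $|A|=|B|$, and $Eq(A,B)$ holds for all independent sets with $|A|=|B|\le|I|$.
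\end{definition}

The matroid $N$ is measured, with $|I|=\lfloor K/3\rfloor$. Indeed, let $Eq(A,B)$ say that there is a sequence $A,W_1,W_2,W_3,B$ in which consecutive sets are linked, and apply Lemma \ref{solid}. Until the end of Section \ref{symmetry}, rank, independence and closure refer to a measured matroid.

A \emph{staircase} of length $n$ for a formula $\varphi(x,y)$ consists of distinct elements $b_1,\dots,b_n$ and sets $A_1,\dots,A_n$ such that $\varphi(x,b_i)$ is true for $x\in A_i$ and false for $x\in A_j$ with $j<i$. The sets $A_i$ are then disjoint.

\begin{lemma}\label{stair}
In a measured matroid, for every formula $\varphi(x,y)$ there is a finite $n$ such that, whatever the parameters:
\begin{enumerate}
\item $\varphi$ does not linearly order an independent set of size $n$;
\item $\varphi$ has no staircase of length $n$ in which $\{b_1,\dots,b_n\}$ is independent and each $A_i$ has rank at least $2^n$.
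\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\varphi$ orders an independent set of size $m^2$. Take as parameters the set $R$ of its first $m$ elements and the set of elements whose position is a multiple of $m$. The horizontal successor is the successor for the order, except at these marked positions. The vertical successor of $x$ is the element $y$ such that $Eq$ holds between $R$ and the interval $(x,y]$. Fixed formulas thus define the $m\times m$ grid, so $m$ is bounded.

Given a staircase as in the second item, choose greedily $A'_i\subseteq A_i$ of size $2^{n-i}$ so that their union $A'$ is independent. The set $D_i=\{x\in A'\mid\varphi(x,b_i)\}$ satisfies $2^{n-i}\le|D_i|<2^{n-i+1}$. By comparing these sizes with $Eq$, a fixed formula orders the $b_i$. Hence $n$ is bounded by the first item.
\end{proof}

\subsection{Petals}

\begin{lemma}\label{petals}
There is a definable partition of $X$ into sets, called petals, such that $\rho(P)$ and $\lambda(P)$ are finite for every petal $P$, and every set of finite rank in $N$ meets finitely many petals.
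\end{lemma}

\begin{proof}
\emph{Step 1.} Call a flat of finite rank \emph{irreducible} if it is not a finite union of proper subflats. By induction on the rank, every flat of finite rank is a finite union of irreducible ones. We claim that the irreducible flats have bounded rank.

Otherwise, for every $n$ there are irreducible flats $L_1,\dots,L_n$ and disjoint sets $B_i\subseteq L_i$ of size at least $2^n$ such that, for each $i$, $B_1\cup\dots\cup B_i$ is a basis of $L_1\cup\dots\cup L_i$. Let $B$ be the union of the $B_i$. By irreducibility, some $x_i\in L_i$ lies outside $\cl(B-b)$ for all $b\in B_i$. The $x_i$ are independent, and $x_i\in\cl(B-b)$ for $b\in B_j$ with $j>i$. Read in reverse order, the elements $x_i$ and the sets $B_i$ form a staircase. This contradicts Lemma \ref{stair}.

Let $c$ be the bound. Let $\mathcal H$ be the family of flats of rank at most $c$ which are not the union of two proper subflats. This family is definable, and every flat of finite rank is a finite union of members of $\mathcal H$.

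\emph{Step 2.} We claim that there is a flat $F$ of finite rank such that, for every set $S\subseteq X\setminus F$ of finite rank, the union of the members of $\mathcal H$ meeting $S$ has finite rank.

Suppose not, and fix $n$. We build flats $\cl(\emptyset)=F_0\subset\dots\subset F_n$ of finite rank, with bases $B_0\subset\dots\subset B_n$. Let $S$ show that $F_{i-1}$ fails the claim. Choose $B'\subseteq S$ which extends $B_{i-1}$ to a basis of $F_{i-1}\cup S$. Choose successively $2^n|B'|$ members of $\mathcal H$ which meet $S$, none of them spanned by $F_{i-1}$, $S$ and the members chosen before it. Let $F_i$ be the closure of all these sets, and let $B_i\supseteq B_{i-1}\cup B'$ be a basis of $F_i$.

Each chosen member contains an element of $S$, and this element is outside $\cl(B_i-b)$ for some $b\in B'$. The same element $b=b_i$ serves for $2^n$ members. None of them is the union of two proper subflats. Hence each contains an element which is neither in $\cl(B_i-b_i)$, nor spanned by $F_{i-1}$, $S$ and the earlier members. These elements form an independent set $A_i$ of size $2^n$. The $b_i$ and the $A_i$ form a staircase for the formula $x\notin\cl(B_n-y)$, which contradicts Lemma \ref{stair} for large $n$.

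\emph{Step 3.} Join two elements of $X\setminus F$ when they lie in a common member of $\mathcal H$. By Step 2, every ball of finite radius in this graph has finite rank. A shortest path meets each member of $\mathcal H$ at most twice, so a shortest path of infinite length would have infinite rank. But $MSO$ orders an induced path from one of its ends, which would contradict Lemma \ref{stair}. Thus every component has finite diameter, and hence finite rank.

The petals are the components, together with $F$ if it is nonempty. A member of $\mathcal H$ meets at most one component, so a set of finite rank meets finitely many petals. By Lemma \ref{solid}, $\lambda(F)$ is finite. For a component $P$, write $\cl(P)$ as a finite union of members of $\mathcal H$, and let $Y$ be the union of those which meet $P$. Then $P=Y\setminus F$, so $\lambda(P)\le\lambda(Y)+\lambda(F)$. This is finite by Lemma \ref{solid} and the subadditivity of $\lambda$.
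\end{proof}

\section{Symmetries of Definable Functions}\label{symmetry}

In this section we fix a measured matroid and a definable partition $V$ of its ground set. We assume that the parts have finite rank and that every set of finite rank meets finitely many of them. The parts are called \emph{points}, and formulas may quantify over points and sets of points.

By saturation, the points have bounded rank, and sufficiently many points have a union of rank as large as we wish. A basis of this union then meets many points, and provides independent representatives for them. Lemma \ref{stair} therefore gives the following property.
\begin{itemize}
\item[(S)] For every formula $\varphi(x,y)$ on points there is a finite $n$ such that, whatever the parameters, $\varphi$ has no staircase of length $n$ whose sets have $n$ points each.
\end{itemize}
In particular, no formula defines arbitrarily long linear orders, or equivalence relations with $n$ classes of size $n$ for every $n$. Moreover, a definable graph of finite maximum degree has components of bounded finite size, since otherwise it has arbitrarily long induced paths.

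\subsection{Cells}

Let $\Sigma$ be a finite alphabet and $U\subseteq V$. A \emph{word} $w\in\Sigma^U$ is encoded by a tuple of sets. A function $g$ on $\Sigma^U$, with arbitrary range, is \emph{definable} if the relation $g(w)=g(w')$ is definable. An \emph{automorphism} of $g$ is a permutation $\pi$ of $U$ such that $g(w\circ\pi)=g(w)$ for all $w$.

A \emph{definable family} $(g_\gamma)$ is given by one formula, with a parameter $\gamma$ ranging over a definable collection of tuples of sets. Its \emph{join} is the definable function $w\mapsto(g_\gamma(w))_\gamma$. The automorphisms of the join are the common automorphisms of the $g_\gamma$.

For disjoint tuples $c,d$ of distinct points, of the same length, let $(c\ d)$ be the permutation which exchanges them coordinate by coordinate.

\begin{definition}[Cellular function]
A \emph{system} of $g$ is a set of pairwise disjoint tuples of the same finite length, such that $(c\ d)$ is an automorphism for any two of them. The function $g$ is \emph{$k$-cellular} if $U$ is partitioned by the tuples of at most $k$ systems of length at most $k$. It is \emph{cellular} if this holds for some finite $k$.
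\end{definition}

A single tuple is always a system. The \emph{state} of a tuple in a word is the sequence of its letters. A set $J$ of coordinates of a system is \emph{separable} if the $J$-parts of its tuples form a system. The complement of $J$ is then also separable. Hence every system splits into \emph{indecomposable} ones, which have no nonempty proper separable set.

A \emph{cell} of $g$ is a tuple which belongs to an infinite indecomposable system. The \emph{core} of $g$ is the set of points of $U$ lying in no cell. Two cells are \emph{similar} if an automorphism $\pi$ which moves finitely many points maps one to the other. For disjoint similar cells $c$ and $d=\pi(c)$, the exchange $(c\ d)$ is an automorphism. Indeed, take $e$ in the system of $c$, disjoint from $c$ and fixed pointwise by $\pi$. Then $(d\ e)=\pi(c\ e)\pi^{-1}$ and $(c\ d)=(c\ e)(d\ e)(c\ e)$.

The first item of the next lemma is the key point. It recognizes cells by a formula which does not depend on their length.

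\begin{lemma}\label{cells}
Let $g$ be definable. There is a finite $s$, depending only on the formula which defines $g$, such that:
\begin{enumerate}
\item every cell has length at most $s$;
\item two cells are disjoint or have the same entries;
\item there are at most $s$ similarity classes of cells.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take cells $c_0,c_1,\dots,c_n$ in an infinite indecomposable system. Say that a set $Y\subseteq c_1\cup\dots\cup c_n$ is \emph{absorbed} if
$$\forall p\ \exists a_0\ \forall a\ \exists p'\ \forall z\quad g(a,p,z)=g(a_0,p',z),$$
where $a,a_0$ are words on $Y$, $p,p'$ are words on $c_0$, and $z$ is a word on the remaining points. Each $c_i$ with $i\ge1$ is absorbed: take $a_0=p$ and $p'=a$. We prove that, conversely, an absorbed set $Y$ is a union of cells. By symmetry, it suffices to show that the set $J$ of coordinates of $c_1$ lying in $Y$ is separable.

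For two finite multisets of states of the same size, write $q\equiv q'$ if replacing $q$ by $q'$, on any cells of the system and in any word, never changes the value of $g$. This is an equivalence relation, compatible with the sum of multisets. Write $[A,T]$ for the state equal to $A$ on $J$ and to $T$ elsewhere.

Fix a state $\beta$, let $p=\beta$, and take the corresponding $a_0$. Let $A_0$ be its restriction to $c_1$. Given $A$, let $a$ be equal to $A$ on $c_1$ and agree with $\beta$ on $c_2,\dots,c_n$. Take $z$ equal to $T$ on $c_1$, agreeing with $\beta$ on $c_2,\dots,c_n$, and arbitrary elsewhere. We obtain
$$[A,T]+n\beta\equiv[A_0,T]+q_A\qquad\text{for all }T,$$
where the multiset $q_A$ of the new states of $c_0,c_2,\dots,c_n$ does not depend on $T$. Therefore
\begin{align*}
[A,T]+[A',T']+2n\beta&\equiv[A_0,T]+[A_0,T']+q_A+q_{A'}\\
&\equiv[A',T]+[A,T']+2n\beta.
\end{align*}
In any word, some state $\beta$ occurs on infinitely many cells of the system. So exchanging the $J$-parts of two cells never changes $g$, and $J$ is separable.

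Thus the relation ``to belong to the same absorbed sets'', which is given by a fixed formula, has the classes $c_1,\dots,c_n$. As $n$ is arbitrary, (S) bounds their length.

2. Suppose that the cells $c$ and $c'$ meet, and let $J$ be the set of coordinates of $c$ lying in $c'$. Choose $d_1,d_2,d_3$ in the system of $c$ and $e$ in that of $c'$, disjoint from each other and from $c\cup c'$. Let $\tau=(c'\ e)$. The automorphism $(c\ d_i)\tau(c\ d_i)\tau$ permutes cyclically the $J$-parts of $c$, $\tau(c)$ and $d_i$, and fixes all other points. These three $3$-cycles generate the alternating group on the five $J$-parts involved.

By conjugation, every even permutation of finitely many $J$-parts in the system of $c$ is an automorphism. In any word, infinitely many cells have the same state, so a transposition of $J$-parts has the same effect as an even permutation. Hence $J$ is separable and $c\subseteq c'$. The other inclusion is symmetric.

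3. Let $\ell$ bound the length of cells. Let $\varphi(x,y)$ say that an automorphism moving at most $2\ell$ points maps $x$ to $y$. Take $n$ infinite indecomposable systems whose cells are pairwise not similar, even after reordering the coordinates. By the second item, on the set of first entries of their cells, $\varphi$ is an equivalence relation with $n$ infinite classes. So $n$ is bounded by (S), and reordering multiplies the number of classes by at most $\ell!$.
\end{proof}

We call an automorphism \emph{small} if it moves at most $2s$ points. Formulas can quantify over small automorphisms. Each similarity class is definable from one of its cells $d$: apart from reorderings of $d$, it consists of the tuples which can be exchanged with $d$. The complement of the core is partitioned by at most $s$ systems of cells. Hence $g$ is cellular if and only if its core is finite, and it is then $(s+|\core(g)|)$-cellular.

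If every automorphism of $g'$ is an automorphism of $g$, then every cell of $g'$ is a union of cells of $g$. In particular $\core(g)\subseteq\core(g')$.

\subsection{Closure Properties}

\begin{lemma}\label{join}
The join of finitely many cellular definable functions on $\Sigma^U$ is cellular.
\end{lemma}

\begin{proof}
Make two points adjacent when they lie in a common cell of one of the functions. This graph is definable and of finite maximum degree, so its components have bounded size. Finitely many components meet a core. Two other components are equivalent if some bijection between them maps the cells of each function to similar cells. There are finitely many equivalence classes. Once its components are enumerated accordingly, each class is a system of the join.
\end{proof}

\begin{lemma}\label{chain}
Let $(g_\gamma)$ be a definable family on $\Sigma^U$ whose automorphism groups are totally ordered by inclusion. There is a finite $k$ such that all its cellular members are $k$-cellular.
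\end{lemma}

\begin{proof}
Otherwise, for every $n$ there are members $g_1,\dots,g_n$ with finite and strictly increasing cores. Let $R$ be a finite set, disjoint from $\core(g_n)$, which contains a cell from each similarity class of each $g_i$. Let $G_\gamma$ be the set of points that some small automorphism of $g_\gamma$ maps into $R$. These sets form a chain, and for $g_i$ we obtain $U\setminus\core(g_i)$. The formula $\forall\gamma\,(x\in G_\gamma\Rightarrow y\in G_\gamma)$ thus defines a total preorder with at least $n-1$ classes. This contradicts (S).
\end{proof}

A \emph{restriction} of a function is obtained by fixing the letters of some points. The other points are \emph{free}. The restrictions of a definable function are all defined by one formula.

\begin{lemma}\label{context}
Let $g$ be definable on $\Sigma^U$, and let $G\subseteq U$ be partitioned by finitely many systems of $g$. If the restriction $g(\cdot,\gamma)$ is cellular for every $\gamma\in\Sigma^G$, then $g$ is cellular.
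\end{lemma}

\begin{proof}
We may assume that the infinite systems are indecomposable, so that all the systems are definable. Give each system a nonempty set of allowed states. We show that the join $F$ of the functions $g(\cdot,\gamma)$, over the words $\gamma$ using only allowed states, is cellular. When all states are allowed, the systems of $F$ are systems of $g$, and the lemma follows.

We use induction on the sum, over the systems, of the number of allowed states minus one. If it is zero, there is only one $\gamma$. Otherwise, take a system $S$ with at least two allowed states, one of which is $\sigma$. For $D\subseteq S$, let $H_D$ be the join over the allowed words in which the set of tuples of $S$ in state $\sigma$ is exactly $D$. By induction, after splitting $S$ into $D$ and $S\setminus D$, the function $H_D$ is cellular.

Let $F_D$ be the join of the $H_{D'}$ with $D'\subseteq D$. Permuting the tuples of $S$ in $\gamma$ does not change $g(\cdot,\gamma)$. So the automorphism group of $F_D$ depends only on $|D|$, and decreases with it. For the same reason, when $c\in D$, it is the group of the join of $F_{D-c}$ and $H_D$.

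Suppose that $F_S$, which has the same automorphisms as $F$, is not cellular. For each finite $k$, take a minimal $D$ such that $F_D$ is not $k$-cellular. Then $F_D$ is cellular, either because $D=\emptyset$ or by Lemma \ref{join}. This contradicts Lemma \ref{chain}.
\end{proof}

\subsection{From Relations to Set Predicates}

A tuple of $V^m$ can be seen as the word which gives to each point the set of its positions in the tuple. The preceding results thus apply to functions on $V^m$.

\begin{lemma}\label{relations}
Every definable function $R$ on $V^m$ with finite range is cellular.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. For a point $p$, let $R_p$ be the join of the $m$ functions on $V^{m-1}$ obtained by putting $p$ in one position. For $P\subseteq V$, let $R_P$ be the join of the $R_p$ with $p\in P$. When $P$ is finite, $R_P$ is cellular by induction and Lemma \ref{join}. The bound $s$ of Lemma \ref{cells} does not depend on $P$. Let $\nu_j$ be the number of similarity classes of cells of length $j$. Choose a finite $P$ for which $(\nu_s,\dots,\nu_1)$ is lexicographically maximal, and let $g=R_P$.

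\emph{Step 1.} Let $g'=R_{P+p}$. We claim that every cell of $g'$ is a cell of $g$, and that two cells of $g'$ similar for $g$ are similar for $g'$. Otherwise, let $j$ be the largest length at which this fails. A cell of $g$ of length at least $j$ which avoids the finite set $\core(g')$ lies in a cell of $g'$, and by the choice of $j$ it is itself a cell of $g'$. Classes are infinite, so every class of $g$ of length at least $j$ contains a class of $g'$. At length $j$, the failure gives $g'$ an additional class. This contradicts the choice of $P$.

So for each $p$, the exchange of two disjoint similar cells of $g$ preserves $R_p$ whenever they avoid a certain finite set. By saturation, this set can be taken of size at most $t$, with $t$ finite and independent of $p$. From now on, cells are cells of $g$.

Call a cell $c$ \emph{bad for $p$} if there are more than $t$ cells $d$ similar to $c$, disjoint from $c$ and from each other, such that $(c\ d)$ does not preserve $R_p$. Let $S_p$ be the union of the bad cells. Then $|S_p|\le ts$, and the relation $x\in S_p$ is definable. Two disjoint similar cells which are not bad can both be exchanged with a common third cell, so their exchange preserves $R_p$.

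\emph{Step 2.} Let $H_n$ be the set of points lying in at least $n$ of the sets $S_p$. If $H_n$ is infinite, the formula $y\in S_x$ has a staircase of length $n$ with sets of size $n$. Indeed, choose $b_i\in H_n$ outside $S_p$ for all $p\in A_1\cup\dots\cup A_{i-1}$, and let $A_i$ consist of $n$ points $p$ with $b_i\in S_p$. By (S), we can fix $n$ such that $H_n$ is finite.

Make $p$ adjacent to the points of $S_p\setminus H_n$ and to the points in a cell with $p$. This definable graph has finite maximum degree, hence components of bounded size. Set aside the finitely many components which meet $H_n\cup\core(g)$. A remaining component $C$ is a union of cells, none of which is bad for a point outside $C$. Two such components are equivalent if some bijection between them preserves $R$ and maps cells to similar cells. There are finitely many classes, and we also set aside those with at most two members.

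\emph{Step 3.} It remains to show that the exchange $\pi$ of two equivalent components $C,C'$ preserves the value of $R$ on every tuple $\bar x$. If $\bar x$ has an entry $p$ outside $C\cup C'$, this holds because $\pi$ fixes $p$ and preserves $R_p$. If $\bar x$ lies in $C$ or in $C'$, it holds by equivalence. Otherwise, take a third equivalent component $C''$. Move the entries in $C$ to $C''$, then those in $C'$ to $C$, then those in $C''$ to $C'$. Each move is an exchange covered by the first case, and the result is $\pi(\bar x)$.
\end{proof}

\begin{theorem}\label{cellular}
Every definable function $f$ on $\Sigma^V$ with finite range is cellular.
\end{theorem}

\begin{proof}
Call a restriction \emph{finite} if it has finitely many free points.

\emph{Step 1.} Let $k$ be finite. We claim that every non-cellular restriction $g$ of $f$ has a finite restriction which is not $k$-cellular.

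Suppose not. For each finite $j$, take a restriction $g_j$ of $g$ which is not $j$-cellular and has a minimal set of free points. Fixing one more point to any letter gives a $j$-cellular function, so $g_j$ is cellular by Lemma \ref{join}. Its core is therefore finite. Thus $g_j$ has the following internal property: there are at most $s$ disjoint systems of length at most $s$ such that, however we fix their letters, we obtain a $k$-cellular function. Here $s$ does not depend on $j$. By saturation, some non-cellular restriction has the same property. This contradicts Lemma \ref{context}.

\emph{Step 2.} By Step 1 and saturation, there is a finite $h(k)>k$ such that every restriction which is not $h(k)$-cellular has a restriction with at most $h(k)$ free points which is not $k$-cellular. Let $k_1=1$ and $k_{i+1}=h(k_i)$.

Suppose that $f$ is not cellular. For each $n$ we obtain successive restrictions $f_n,\dots,f_1$, where $f_i$ has at most $k_{i+1}$ free points and is not $k_i$-cellular. Since they are nested, their fixed letters agree with a single word. The bounds do not depend on $n$. By saturation, there is thus one word $z\in\Sigma^V$ with the following property: for every finite $k$, some finite restriction of $f$ whose fixed letters agree with $z$ is not $k$-cellular.

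\emph{Step 3.} Let $\rho(w)$ be the rank of the union of the points at which $w$ differs from $z$. Let $I$ be the infinite independent set of the measured matroid. For $B\subseteq I$, let
$$F_B(w)=\begin{cases}(f(w),\rho(w))&\text{if }\rho(w)\le|B|,\\ \bot&\text{otherwise.}\end{cases}$$
Thanks to $Eq$, this is a definable family. Its automorphism groups decrease with $|B|$.

When $B$ is finite, there is a finite $m\ge1$ such that $F_B(w)=\bot$ as soon as $w$ differs from $z$ at more than $m$ points. Let $R(x_1,\dots,x_m)$ record the letters $z(x_i)$ and the values of $F_B$ on all modifications of $z$ at these points. Every automorphism of $R$ preserves $z$ and $F_B$. So $F_B$ is cellular by Lemma \ref{relations}. By Lemma \ref{chain}, there is a finite $k$ such that $F_B$ is $k$-cellular for all finite $B$.

A restriction of a $k$-cellular function is $k'$-cellular with $k'=k(|\Sigma|+1)^k$: split each system according to which coordinates are free and which letters are fixed. On a finite restriction agreeing with $z$, the function $F_B$ determines $f$ when $B$ is large enough. All these restrictions of $f$ are therefore $k'$-cellular, contrary to Step 2.
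\end{proof}

\section{Decomposition Theorem and Applications}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
Every class of matroids which does not define large grids has bounded counting-width. In particular, this holds for every class of matroids with a decidable $MSO$ theory.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be such a class. We claim that there is $K\ge3$ for which every $K$-solid set $X$ of a member of $\mathcal C$ has a \emph{good partition}. By this we mean a partition into at least two sets of connectivity at most $K$ which, together with $E\setminus X$, can be colored with $K$ colors as in Definition \ref{width}.

Otherwise, choose a counterexample $(M_K,X_K)$ for each $K$ and form the ultraproduct of Section \ref{limit}. Let $V$ be the set of petals of Lemma \ref{petals}. By saturation their connectivity is bounded. We define a function $f$ on $\{0,1,*\}^V$. If exactly one petal $P$ has the letter $*$ in $w$, and $Y$ is the union of the petals with the letter $1$, then
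$$f(w)=\big({\sqcap}(P,Y),\ {\sqcap}(P,Y\cup(E\setminus X))\big),$$
computed in $M$. Otherwise $f(w)=\bot$. Both entries are at most $\lambda(P)$, so $f$ is definable and has finite range. By Theorem \ref{cellular}, it is cellular.

Adding a petal $P$ to a set $\mathcal U$ increases $\eta(\mathcal U)$ by $\sqcap(P,\bigcup\mathcal U)$. By induction, every automorphism of $f$ preserves $\eta(\mathcal U)$ and $\eta(\mathcal U\cup\{E\setminus X\})$ for all sets $\mathcal U$ of petals.

Partition $V$ by finitely many systems of $f$. Merge the petals of each tuple into one part, color this part by its system, and give $E\setminus X$ a color of its own. Merging changes $\eta$ by subtracting the values of $\eta$ on the tuples involved, and these values depend only on the colors. So the coloring condition holds. The number of colors and the connectivities of the parts are finite, while $K=\lambda(X)$ is infinite. The partition is therefore good. By \L o\'s's theorem some $X_K$ has a good partition, a contradiction.

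Fix $K$ as in the claim and let $M\in\mathcal C$. We divide $E$ recursively into sets of connectivity at most $K$. A set with at least two elements is divided in two if it is not $K$-solid, and by a good partition otherwise. The resulting tree shows that $M$ has counting-width at most $K$.
\end{proof}

\subsection{Finite Fields}

Over a finite field, the symmetric nodes cannot carry high connectivity. With Theorem \ref{main}, the next proposition gives back the theorem of Hlin\v{e}n\'y and Seese \cite{HS}.

\begin{proposition}
A matroid of counting-width $k$ representable over $\mathbb F_q$ has a branch decomposition in which every displayed set has connectivity at most $2k^2(k+L)$, where $L=q^{2k}+2$.
\end{proposition}

\begin{proof}
It suffices to prove this bound for every union of branches at a node, since the node can then be replaced by any cubic tree. We see $\eta$ as a function of the vector $u$ of the numbers of branches of each color. Let $n$ be the vector of all branches and let $e_i$ be the unit vectors. The increment $m_i(u)=\eta(u+e_i)-\eta(u)$ is a local connectivity with one branch. It lies in $\{0,\dots,k\}$ and is nondecreasing in $u$.

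Suppose that $u_i\le n_i-L$ and $m_i(u)=m_i(u+e_i)<m_i(u+2e_i)$. Contract a set of branches with vector $u$. The spans of the remaining branches of color $i$ then meet pairwise trivially. Fix two of these branches, $P$ and $P'$. The span of each other one contains a nonzero vector of the span of $P\cup P'$. We get $L-2=q^{2k}$ distinct nonzero vectors in a space of dimension at most $\lambda(P\cup P')\le2k$, which is impossible.

Consequently, for fixed values of the other coordinates, $m_i$ is constant on the range $k\le u_i\le n_i-L$. Adding a branch of another color changes the sum of $m_i$ over this range by at most $k$. If $n_i>2k+L$, the range has more than $k$ values, so the constant does not depend on the other coordinates either.

A union of branches with vector $u$ has connectivity $\eta(n)-\eta(n-u)-\eta(u)$. Adding its branches one at a time, we write this number as a sum of differences of two values of some $m_i$. For each color, at most $2(k+L)$ of these differences are nonzero, and each is at most $k$.
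\end{proof}

\subsection{Highly Connected Matroids}

A class is \emph{unbreakable} if there is a function $t\ge1$ such that, in its members, $\lambda(A)\le k$ implies $\min(|A|,|E\setminus A|)\le t(k)$. Examples are the matroids $U_{n,2n}$, the projective geometries over a fixed finite field, and any sequence of matroids whose connectivity tends to infinity. A matroid is \emph{$k$-cellular} if its independence predicate is.

\begin{theorem}
An unbreakable class of matroids does not define large grids if and only if there is $k$ such that all its members are $k$-cellular. In this case every $MSO$ sentence can be checked in polynomial time, given the systems and an independence oracle.
\end{theorem}

\begin{proof}
A member with more than $3t(K)$ elements has a $K$-solid set. Indeed, start from $E$ and, as long as possible, split the current set into two sets of connectivity at most $K$ and keep the larger one. The complement of the current set never has more than $t(K)$ elements, so we stop at a solid set.

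Suppose that the class does not define large grids and that no $k$ works. For each $K$, choose a member $M_K$ which is not $K$-cellular and has more than $3t(K)$ elements, and form the ultraproduct. Let $W$ be given by Lemma \ref{solid}, and let $W_1\subseteq W$ have size $\lfloor K/2\rfloor$. Consider the direct sum of the matroid $\kappa(\cdot,W_1)$ and of the free matroid on $W_1$.

This matroid on $E$ is measured. Indeed, the two parts of an independent set are linked to a subset of $W_1$ and to a subset of $W\setminus W_1$ respectively, and two subsets of $W$ of the same size at most $K/3$ are linked to a common third one. Its sets of finite rank are finite, because a set of finite connectivity which avoids the infinite set $W_1$ is finite. So Theorem \ref{cellular} applies with the singletons as points, and the independence predicate of $M$ is cellular. By \L o\'s's theorem, this contradicts the choice of the $M_K$.

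Conversely, a $k$-cellular matroid with $p$ set parameters is $k'$-cellular for $k'=k2^{pk}$, with exchanges preserving the parameters. A definable grid with more than $k'^2$ vertices meets two tuples of the same system. Their exchange is a nontrivial automorphism of the grid, but a grid with its two successor relations has none.

Finally, on $n$ elements, the truth of a formula with $p$ free set variables depends only on the number of tuples of each system in each of at most $2^{pk}$ states. There are at most $(n+1)^{k'}$ such vectors. The truth tables are computed by induction on the formula, with one oracle call per vector for the independence predicate.
\end{proof}

\section{Conclusion}

We have proved that a class of matroids with a decidable $MSO$ theory has bounded branch-width up to exact symmetry. This limits the search for general matroid grammars proposed in \cite{Str}. Whatever its operations, a grammar which generates a class with a decidable theory produces only matroids of bounded counting-width.

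Except for unbreakable classes, we have not characterized the classes which avoid grids. There are undecidable classes of bounded branch-width, such as the spikes \cite{HS} and the rank-$3$ matroids representable over an infinite field \cite{FMN}, and connectivity alone does not detect them. Two questions remain open:
\begin{itemize}
\item If a class of matroids does not define large grids, can its independent sets be recognized by a finite tree automaton which is allowed to count the children of a node in each state?
\item Our bound on the counting-width comes from a compactness argument. Is there a fixed pair of formulas, and an explicit function $h$, such that these formulas define the $n\times n$ grid in every matroid of counting-width at least $h(n)$?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Bes} A. B\`es, Expansions of MSO by cardinality relations, Log. Methods Comput. Sci. 9 (2013); arXiv:1310.8182.
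\bibitem{BL} S. Braunfeld, M. C. Laskowski, Mutual algebraicity and cellularity, Arch. Math. Logic 61 (2022); Worst-case expansions of complete theories, Model Theory 1 (2022).
\bibitem{CK} C. C. Chang, H. J. Keisler, Model Theory, third edition, North-Holland, 1990.
\bibitem{Cou} B. Courcelle, The monadic second-order logic of graphs I, Inform. and Comput. 85 (1990).
\bibitem{CO} B. Courcelle, S. Oum, Vertex-minors, monadic second-order logic, and a conjecture by Seese, J. Combin. Theory Ser. B 97 (2007).
\bibitem{FMN} D. Funk, D. Mayhew, M. Newman, Tree automata and pigeonhole classes of matroids: I, Algorithmica 84 (2022).
\bibitem{GGRW} J. Geelen, B. Gerards, N. Robertson, G. Whittle, Obstructions to branch-decomposition of matroids, J. Combin. Theory Ser. B 96 (2006).
\bibitem{GGW} J. Geelen, B. Gerards, G. Whittle, Excluding a planar graph from GF$(q)$-representable matroids, J. Combin. Theory Ser. B 97 (2007).
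\bibitem{Hli} P. Hlin\v{e}n\'y, Branch-width, parse trees, and monadic second-order logic for matroids, J. Combin. Theory Ser. B 96 (2006).
\bibitem{HS} P. Hlin\v{e}n\'y, D. Seese, Trees, grids, and MSO decidability: from graphs to matroids, Theoret. Comput. Sci. 351 (2006).
\bibitem{Kra} D. Kr\'al', Decomposition width of matroids, Discrete Appl. Math. 160 (2012).
\bibitem{KR} V. Kuncak, M. Rinard, The first-order theory of sets with cardinality constraints is decidable, arXiv:cs/0407045.
\bibitem{Las} M. C. Laskowski, Mutually algebraic structures and expansions by predicates, J. Symbolic Logic 78 (2013).
\bibitem{MT} L. Mach, T. Toufar, Amalgam width of matroids, arXiv:1304.0299.
\bibitem{OS} S. Oum, P. Seymour, Approximating clique-width and branch-width, J. Combin. Theory Ser. B 96 (2006).
\bibitem{Oxl} J. Oxley, Matroid Theory, second edition, Oxford University Press, 2011.
\bibitem{Sch} J. H. Schmerl, Coinductive $\aleph_0$-categorical theories, J. Symbolic Logic 55 (1990).
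\bibitem{See} D. Seese, The structure of the models of decidable monadic theories of graphs, Ann. Pure Appl. Logic 53 (1991).
\bibitem{Str} Y. Strozecki, Monadic second-order model-checking on decomposable matroids, Discrete Appl. Math. 159 (2011); arXiv:0908.4499.
\end{thebibliography}

\end{document}
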